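\documentclass[onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}
\allowdisplaybreaks[1]

\newcommand\<{\langle}
\renewcommand\>{\rangle}
\newcommand\up{\uparrow}
\newcommand\down{\downarrow}
\newcommand\eps{\varepsilon}
\renewcommand\k{{\bm{k}}}
\newcommand\K{{\bm{K}}}
\newcommand\p{{\bm{p}}}
\newcommand\q{{\bm{q}}}
\newcommand\x{{\bm{x}}}
\newcommand\T{\mathcal{T}}
\newcommand\LL{\mathcal{L}}
\newcommand\br{\mathrm{br}}
\newcommand\gE{\gamma_{\mathrm{E}}}
\DeclareMathOperator\erf{erf}
\DeclareMathOperator\arccot{arccot}
\DeclareMathOperator\shc{shc}
\let\Re\relax\DeclareMathOperator\Re{Re}
\let\Im\relax\DeclareMathOperator\Im{Im}

\begin{document}

\title{Bulk viscosity of resonating fermions across the unitarity limit\\
in the resummed quantum virial expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For two-component fermions with a zero-range interaction in three dimensions, the quantum virial expansion predicts a static bulk viscosity $\zeta$ with a singularity $(\ln a^2)/a^2$ at infinite scattering length $a$.
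We resum the expansion in the window where both $1/ma^2$ and the frequency are as small as the collision rate, and obtain the complete spectral function to the leading order in the fugacity $z$.
In the unitarity limit we find $\lambda_T^3\zeta=(2\sqrt2/9\pi)\,z^2v^2\,[\ln(1/z)+c_0]$, where $v=\lambda_T/\sqrt{2\pi}a$ and the constant $c_0$ is given explicitly and satisfies $|c_0|<0.03$.
Across the resonance, $a^2\zeta$ follows a scaling function of $v/\sqrt z$ that is smooth and strictly increasing, so that the singularity and the associated peak are both absent.
We also show that $\zeta$ is of first order in $z$ for every fixed $a>0$, where it is determined by the lifetime of dimers, and that $\lambda_T^3\zeta\approx0.31\,zv^4$ for $\sqrt z\ll v\ll1$.
\end{abstract}

\maketitle\tableofcontents

\section{Introduction, summary, and conclusion}
The bulk viscosity measures the dissipation in an isotropic expansion of a fluid.
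Conformal invariance forces it to vanish for the unitary Fermi gas~\cite{Son:2007,Elliott:2014}.
At a finite scattering length $a$, it is proportional to $1/a^2$ times the contact--contact response function.
The latter stays nonzero at unitarity and is an observable in its own right, accessible through the heating caused by a modulated scattering length~\cite{Fujii:2018,Enss:2019} or through the statistics of two-body losses~\cite{Zhang:2026}.

Controlled calculations are possible at high temperature, where the fugacity $z$ is small.
The spectral function at $O(z^2)$ was obtained in Refs.~\cite{Nishida:2019,Enss:2019,Hofmann:2020} and has two singular features.
First, $a^2\zeta(\omega)$ diverges logarithmically when $1/a$ and $\omega$ both vanish, which was raised in Ref.~\cite{Nishida:2019} as a challenge to the smoothness of the BCS-BEC crossover.
Second, bound pairs produce a term proportional to $\delta(\omega)$ for $a>0$~\cite{Nishida:2019,Fujii:2020}.
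Fujii and Enss~\cite{Fujii:2023} later resummed the pinch singularities and showed that the static bulk viscosity for fixed $a<0$ is the sum of the virial result and the kinetic one of Dusling and Sch\"afer~\cite{Dusling:2013}.
The logarithmic divergence survives in this sum.
For $a>0$, they identified contributions at $O(z)$ and derived an equation for the vertex corrections, but left open how the full bound-pair contribution scales.
Enss had already noted that the fermion self-energy should regularize the logarithm, and obtained finite values numerically in the Luttinger--Ward approximation~\cite{Enss:2019}.
To our knowledge, however, the high-temperature limit of $a^2\zeta$ at unitarity has not been determined.

The purpose of this paper is to resolve both singularities in three dimensions.
After reviewing the Kubo formula and the pinch singularity in Sec.~\ref{sec:preliminaries}, we treat in Sec.~\ref{sec:window} the resonance window
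\begin{align}\label{eq:window}
z\to0 \quad\text{with}\quad \frac{v}{\sqrt z}\ \text{ and }\ \frac{\omega}{zT}\ \text{ fixed},
\qquad v\equiv\frac1{\sqrt{mT}a}=\frac{\lambda_T}{\sqrt{2\pi}a},
\end{align}
where $\lambda_T=\sqrt{2\pi/mT}$.
A fixed positive scattering length is then treated in Sec.~\ref{sec:dimer}.
We use units with $\hbar=k_B=1$ and write $\beta=1/T$ and $\int_\p=\int d\p/(2\pi)^3$.

Our results are as follows.
The spectral function in the window~(\ref{eq:window}) is given by Eqs.~(\ref{eq:main}) and (\ref{eq:F}), including all terms that do not vanish relative to $z^2v^2/\lambda_T^3$.
Its static limit is
\begin{align}\label{eq:summary}
\lambda_T^3\zeta = \frac{2\sqrt2}{9\pi}z^2v^2
\left[\ln\frac1z + c_0 + \Phi\!\left(\frac{v}{\sqrt z}\right) + O(\sqrt z)\right],
\end{align}
with $c_0$ and $\Phi$ given in Eqs.~(\ref{eq:c0}) and (\ref{eq:Phi}).
Here and below, error terms are understood up to powers of $\ln z$.
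The constant obeys $-0.01<c_0<0.03$, and $\Phi$ is infinitely differentiable and strictly increasing with $\Phi(0)=0$.
The term $\ln a^2$ found previously is the asymptote of $\Phi$ for $v/\sqrt z\to-\infty$.
The crossover is therefore smooth at the leading order, and it is the expansion in integer powers of $z$ that fails at unitarity.
For every fixed $a>0$, the leading term is given by Eq.~(\ref{eq:dimer}), and the bounds~(\ref{eq:bounds}) show that it is of first order in $z$.
Its limit of weak binding is evaluated in Eq.~(\ref{eq:weak}) and matches the other asymptote of $\Phi$.

The mechanism is that the logarithm comes from slow pairs, which are large and persist until one of their constituents collides with a third fermion.
An unstable or damped constituent is known to smear a threshold in top-quark production~\cite{Fadin:1987} and in dark-matter annihilation~\cite{Kim:2017,Binder:2018}, and the independent scattering of loosely bound constituents is the impulse approximation~\cite{Chew:1950}.
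We borrow these ideas and show that they capture the leading order here, with the vertex corrections under control.

The selection of diagrams rests on power counting to all orders, as in Refs.~\cite{Jeon:1995,Fujii:2021,Fujii:2023}; we do not prove the convergence of the diagrammatic series.
All subsequent integrals and bounds are obtained analytically.
The $O(\sqrt z)$ term in Eq.~(\ref{eq:summary}) requires the full three-body amplitude and is not computed, although it may be sizable at the fugacities of current experiments.

\section{Preliminaries}\label{sec:preliminaries}
\subsection{Formulation}
The Hamiltonian and the contact operator are
\begin{align}
\hat H = -\sum_{\sigma=\up,\down}\int\!d\x\,\hat\psi_\sigma^\dagger\frac{\bm\nabla^2}{2m}\hat\psi_\sigma
+ \frac{\hat C}{m^2g}, \qquad
\hat C = (mg)^2\int\!d\x\,\hat\psi_\up^\dagger\hat\psi_\down^\dagger\hat\psi_\down\hat\psi_\up,
\end{align}
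and both spins have the same fugacity $z=e^{\beta\mu}$.
For $\omega>0$, the bulk viscosity spectral function is related to the retarded contact--contact response function per volume by~\cite{Fujii:2018,Nishida:2019}
\begin{align}\label{eq:kubo}
\zeta(\omega) = \frac1{(12\pi ma)^2}\frac{\Im[\chi_{CC}(\omega)]}{\omega},
\end{align}
and $\zeta$ denotes its limit of $\omega\to0^+$ at fixed $z$.
The projection of $\hat C$ onto the conserved particle number and energy is to be subtracted~\cite{Fujii:2020}.
This does not change $\chi_{CC}(\omega)$ for $\omega\neq0$ and adds only bare vertices of $O(z)$~\cite{Fujii:2023}.

We denote the full fermion and pair propagators by $G$ and $D$.
A pair is labeled by its total momentum $\K$ and its center-of-mass energy $\eps$.
In the vacuum, $D^R$ is the two-body $T$-matrix,
\begin{align}
\T_2(\eps) = \frac{4\pi}{m}\frac1{1/a-\sqrt{-m\eps-i0^+}}.
\end{align}
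The response function is a loop of two pair propagators with one bare vertex and one full vertex $\Lambda$.
Its analytic continuation from Matsubara frequencies~\cite{Eliashberg:1962} reads exactly
\begin{align}\label{eq:exact}
\chi_{CC}(\omega) = m^4\int_\K\int\!\frac{d\eps}{2\pi i}
\bigl[& b_\eps D^R(\eps+\omega)D^R(\eps)\Lambda^{RR}
- b_{\eps+\omega}D^A(\eps+\omega)D^A(\eps)\Lambda^{AA} \notag\\
& + (b_{\eps+\omega}-b_\eps)D^R(\eps+\omega)D^A(\eps)\Lambda^{RA}\bigr],
\end{align}
where $b_\eps\simeq z^2e^{-\beta\eps-\beta\K^2/4m}$ is the Bose distribution function of pairs.
We separate the part with $\Lambda=1$ from the rest and write $\zeta(\omega)=\zeta_P(\omega)+\zeta_V(\omega)$, where
\begin{align}\label{eq:bubble}
\zeta_P(\omega) = \frac{m^2}{(12\pi a)^2}\int_\K\int\!\frac{d\eps}{\pi}
\frac{b_\eps-b_{\eps+\omega}}{\omega}\Im[D^R(\eps+\omega)]\Im[D^R(\eps)].
\end{align}

Setting $D^R=\T_2$ gives the $O(z^2)$ result of Refs.~\cite{Nishida:2019,Enss:2019,Hofmann:2020}, which behaves near the resonance as
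\begin{align}\label{eq:known}
\lambda_T^3\zeta_P(\omega) \to \frac{2\sqrt2}{9\pi}z^2v^2\times
\begin{cases}
\ln(1/v^2)-1-\gE & (\omega\to0^+,\ \text{then }v\to0), \\
\ln(4T/\omega)-\gE & (v\to0,\ \text{then }\omega\to0^+),
\end{cases}
\end{align}
with $\gE$ being Euler's constant.
In both cases the logarithm arises from $\int d\eps/\eps$ near the two-body threshold.

\subsection{Pinch singularity}\label{sec:pinch}
With $f_\q=ze^{-\beta\q^2/2m}$ and $\k=(\p-\q)/2$, the on-shell fermion self-energy is $\Sigma_\p=\int_\q f_\q\T_2(k^2/m)+O(z^2)$.
At unitarity it is purely imaginary, and the collision rate $\Gamma_\p=-2\Im[\Sigma_\p]$ is~\cite{Dusling:2013}
\begin{align}\label{eq:Gamma}
\Gamma_\p = \frac{8zT}{\pi}\,r(\xi), \qquad
r(\xi) = \frac{\sqrt\pi\erf(\xi)}{2\xi} = \int_0^1\!dt\,e^{-\xi^2t^2}, \qquad
\xi = \frac{p}{\sqrt{2mT}}.
\end{align}
We write $\<\cdots\>_n$ for the normalized average over $\xi$ with the weight $\xi^2e^{-n\xi^2}$.
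Thus $n=1$ applies to a fermion of momentum $\p$, and $n=2$ to a pair of momentum $\K=2\p$.
The mean collision rate is $\bar\Gamma=\<\Gamma_\p\>_1=4\sqrt2\,zT/\pi$.

For $\omega=O(zT)$, the product
\begin{align}
G^R(E+\omega,\p)G^A(E,\p) = \frac{i[G^R(E+\omega,\p)-G^A(E,\p)]}{\Gamma_\p-i\omega}
\end{align}
is $O(1/z)$, which is the pinch singularity.
It was shown in Refs.~\cite{Fujii:2021,Fujii:2023} that, when all relative momenta are thermal and no bound state is involved, it promotes to the leading order only the ladder of Maki--Thompson and Aslamazov--Larkin diagrams.
Any other rung involves one more thermal fermion and is smaller by $z$.
The ladder follows from varying the one-loop self-energies of the pair and the fermion, which couples $\Lambda$ to the fermion vertex $\Lambda_F$:
\begin{subequations}
\begin{align}
\Lambda &= 1 - 2T\sum_{\nu}\int_\p G(iw-i\nu,\K-\p)\,G(i\nu+i\Omega,\p)\Lambda_FG(i\nu,\p), \\
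\Lambda_F &= T\sum_{\nu'}\int_\q D(i\nu+i\nu'+i\Omega,\p+\q)
\left[\Lambda D(i\nu+i\nu',\p+\q) + G(i\nu'+i\Omega,\q)\Lambda_F\right]G(i\nu',\q).
\end{align}
\end{subequations}
Here $w$ and $\Omega$ are the Matsubara frequencies of the pair and the perturbation.
We continue to real frequencies, keep the lowest order in the distribution functions, and define $\varphi_\p=\Lambda_F^{RA}/(\Gamma_\p-i\omega)$ on shell.
With energies measured without $\mu$ and $A=i(G^R-G^A)$, this gives
\begin{subequations}
\begin{align}
\Lambda^{RA}(\eps,\K)-1 &= 2\int_\p\int\!\frac{dE}{2\pi}\,
A(\eps+\tfrac{\K^2}{4m}-E,\K-\p)\,i[G^R(E+\omega,\p)-G^A(E,\p)]\,\varphi_\p, \label{eq:ladder-a}\\
(\Gamma_\p-i\omega)\varphi_\p &= \int_\q f_\q
\left[|\T_2|^2\Lambda^{RA} + 2\Im[\T_2]\,\varphi_\q\right]_{\eps=k^2/m,\ \K=\p+\q}. \label{eq:ladder-b}
\end{align}
\end{subequations}

For thermal $\eps=k^2/m$, Eq.~(\ref{eq:ladder-a}) becomes $\Lambda^{RA}-1=(mk/2\pi)\,\overline{(\varphi_{\p'}+\varphi_{\q'})}$, where $\p',\q'=\K/2\pm\k'$ and the bar is the average over the direction of $\k'$ at $k'=k$.
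Because $-2\Im[\T_2]=(mk/2\pi)|\T_2|^2$, Eq.~(\ref{eq:ladder-b}) turns into the linearized Boltzmann equation $(\LL-i\omega)\varphi=c/m^2$ with
\begin{align}\label{eq:boltzmann}
(\LL\varphi)_\p = \int_\q f_\q\frac{mk}{2\pi}|\T_2|^2
\left[\varphi_\p+\varphi_\q-\overline{(\varphi_{\p'}+\varphi_{\q'})}\right], \qquad
c_\p = m^2\int_\q f_\q|\T_2|^2.
\end{align}
The subtraction of conserved quantities replaces $c$ by its part $\tilde c$ orthogonal to the zero modes $1$ and $\p^2$.
Consequently, $\varphi=O(1)$ and $\Lambda_F=O(z)$ down to $\omega=0$.
The substitution of $\Lambda^{RA}-1$ into Eq.~(\ref{eq:exact}) then leads to
\begin{align}\label{eq:kinetic}
\zeta_V(\omega) = \frac{2\beta}{(12\pi ma)^2}\Re\int_\p f_\p\,\tilde c_\p\,[(\LL-i\omega)^{-1}\tilde c]_\p,
\end{align}
which for $\omega\to0$ is the fermionic contribution of Ref.~\cite{Fujii:2023}.

The integrals in Eq.~(\ref{eq:boltzmann}) converge at $k\to0$ even for $v=0$.
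There we have $c_\p=(32\pi z/\lambda_T)F_D(\xi)/\xi$, with $F_D$ being Dawson's integral, so that
\begin{align}
\tilde c_\p = \frac{4\pi z}{\lambda_T}h(\xi), \qquad h(\xi) = \frac{8F_D(\xi)}{\xi}-6+\frac{4\xi^2}{3}.
\end{align}
Equation~(\ref{eq:kinetic}) for $v\to0$ is thus
\begin{align}\label{eq:Q}
\lambda_T^3\zeta_V(\omega) = \frac{2\sqrt2}{9\pi}z^2v^2\,\frac{3\pi}{16}Q(\omega), \qquad
Q(\omega) \equiv \frac{\bar\Gamma}{3}\Re\<h\,(\LL-i\omega)^{-1}h\>_1,
\end{align}
where $Q$ depends only on $\omega/zT$.
The often quoted value $z^2v^2/12\sqrt2$ corresponds to the lowest Sonine approximation $Q(0)\approx1$, and the next two approximations are also known~\cite{Dusling:2013}.
In Appendix~\ref{app:constants} we bound the exact value from both sides,
\begin{align}\label{eq:Q-bounds}
\frac{27}{26} \leq Q(0) < 1.0476.
\end{align}

\section{Resonance window}\label{sec:window}
\subsection{Power counting}\label{sec:counting}
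The above counting does not cover pairs with $\eps=O(zT)$, for which $\T_2$ is enhanced.
We now analyze them by separating the regions of loop momenta, as in the threshold expansion~\cite{Beneke:1998}.
Let $\delta=\sqrt z$ and measure momenta and energies in thermal units.
In the frame moving with the velocity $\K/2m$, we call a line soft if its momentum is $O(\delta)$ and its energy is $O(\delta^2)$, and hard otherwise.
In the window~(\ref{eq:window}), $1/a$ is a soft momentum and $\omega$ is a soft energy.

We first dispose of the $RR$ and $AA$ terms in Eq.~(\ref{eq:exact}).
Their integrands are analytic in the upper and lower half-plane of $\eps$ near the threshold, because the poles of $b_\eps$ lie at a distance of at least $2|\mu|\gg T$.
The contours can thus be moved a distance of $O(T)$ away from the threshold, where $\Lambda^{RR},\Lambda^{AA}=1+O(z)$.
The sum of the two terms is real at $\omega=0$ and varies with $\omega$ on the scale of $T$, except for inner pinching products.
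These come with a difference of distribution functions, which supplies an explicit factor of $\beta\omega z$.
The two terms therefore contribute only $O(z^3v^2)$ to $\lambda_T^3\zeta_V$.
It remains to find $D$ and $\Lambda^{RA}$ in the soft region.

A soft loop measure scales as $\delta^5$, whereas $G\sim\delta^{-2}$ and $D\sim\delta^{-1}$.
Soft fermion and pair legs accordingly carry the dimensions $3/2$ and $2$~\cite{Nishida:2007}, and the vacuum interaction is marginal.
Inserting a hard subdiagram whose soft legs have the total dimension $n$ multiplies a diagram by $\delta^{n-5}$ times the value of the subdiagram.
The vacuum subdiagrams are already contained in $\T_2$, so that every other one involves a thermal fermion and carries at least one factor of $z$.

Such a subdiagram has a finite limit at vanishing soft momenta unless a hard line is forced on shell by that limit.
This happens when the thermal fermion flies freely between two collisions with soft lines.
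Its propagator is then the inverse of its velocity times the soft momentum transfer, which is $O(\delta^{-1})$ and represents the time of flight across the pair.
A thermal fermion with $j$ collisions has at least $2j$ soft legs and at most $j-1$ flights, so that its weight is at most
\begin{align}
z\,\delta^{3j-5}\,\delta^{-(j-1)} = z\,\delta^{2j-4}.
\end{align}
Each further thermal fermion in the same subdiagram brings a factor of $z$ and at most one more flight.
It thus costs $z/\delta=\delta$, the ratio of the pair size to the mean free path.
This last expansion fails for momentum transfers of $O(z)$, where a flight is enhanced by another $\delta^{-1}$, but that region is suppressed by its phase space $(z/\delta)^3=\delta^3$.
Finally, an additional soft fermion costs its occupation number $z$ without changing the power of $\delta$.
The corrections to the soft pair propagator are therefore ordered as
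\begin{align}\label{eq:orders}
\begin{array}{ll}
\text{two fermion legs (fermion self-energy)}: & z\delta^{-2}=O(1), \\
\text{two pair legs (hard pair self-energy)}: & z\delta^{-1}=O(\sqrt z), \\
\text{all others, including the induced interaction}: & O(z).
\end{array}
\end{align}

The same counting applies to $\Lambda^{RA}$, whose bare value has two pair legs and thus $n=4$.
Any other way for the perturbation to reach the soft lines passes through a hard subdiagram with a thermal fermion.
This is $O(z)$ even after the ladder summation, because $\varphi=O(1)$.
The relative weight is then $z\delta^{n-4}$, which is $O(\sqrt z)$ for two fermion legs and $O(z)$ otherwise.
The subdiagram may itself contain a soft pair with a different total momentum, but this yields only $\int d\eps\,D^RD^A=O(\ln z)$ and changes no power.
The first two entries of Eq.~(\ref{eq:orders}) and the rung between two soft pairs are checked against the three-body equation in Appendix~\ref{app:three-body}.

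\subsection{Formulation}
According to Eq.~(\ref{eq:orders}), only the fermion self-energy has to be resummed in the soft pair propagator.
It is constant over the soft region up to a relative correction of $O(\sqrt z)$, and can be replaced by $-i\Gamma_{\K/2}/2$.
The fermion loop in $D^{-1}$ is then the vacuum one with a shifted energy,
\begin{align}
\frac1{D^R(\eps)} \simeq \frac1g - \int_\k\frac1{\eps-k^2/m+i\Gamma_{\K/2}},
\end{align}
so that
\begin{align}\label{eq:soft}
D^R(\eps) = \frac{4\pi}{m}\frac{1+O(\sqrt z)}{1/a-\sqrt{-m(\eps+i\Gamma_{\K/2})}}.
\end{align}

The largest vertex correction is the one with two fermion legs, Eq.~(\ref{eq:ladder-a}).
In the soft region, $\varphi_\p$ can be replaced by $\varphi_{\K/2}$ and the remaining integral is a difference of two fermion loops:
\begin{align}
\Lambda^{RA}-1 \simeq 2i\varphi_{\K/2}\left[\frac1{D^A(\eps)}-\frac1{D^R(\eps+\omega)}\right] = O(\sqrt z),
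\end{align}
as anticipated.
Its contribution to Eq.~(\ref{eq:exact}) is proportional to $\int d\eps\,[D^R(\eps+\omega)-D^A(\eps)]$ over the soft region, which is $O(\sqrt z)$ relative to the hard region.
Likewise, the soft region changes $c_\p$ by a relative amount of $\int d\k\,|D|^2=O(\sqrt z)$, and $\LL$ by less.
Therefore, $\zeta_V$ is given by Eq.~(\ref{eq:Q}) throughout the window, and $\zeta_P$ by Eq.~(\ref{eq:bubble}) with Eq.~(\ref{eq:soft}).

The two contributions do not interfere for a simple reason.
A soft pair carries a contact of $O(\sqrt z/\lambda_T)$.
Once a collision has broken it, its constituents carry only $c_\p=O(z/\lambda_T)$.

\subsection{Evaluation}
We introduce $e=\eps/T$, $\tilde\omega=\omega/T$, $\tilde\Gamma=\Gamma_{\K/2}/T$, and $\tau_2(e)=1/(v-\sqrt{-e})$.
Equation~(\ref{eq:bubble}) then reads $\lambda_T^3\zeta_P=(2\sqrt2/9\pi)z^2v^2\<J\>_2$, where $J$ is the integral of $e^{-e}$ times
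\begin{align}
j(e) = \Im[\tau_2(e+\tilde\omega+i\tilde\Gamma)]\Im[\tau_2(e+i\tilde\Gamma)].
\end{align}
For $|e|\gg z$, we have $j=[1+O(z/e)]/e$ above the threshold and $j=O(z^2/|e|^3)$ below it.
We split the integral at $|e|=\sqrt z$.
The outer part gives $-\ln\sqrt z-\gE$ and $e^{-e}$ can be dropped in the inner part, so that
\begin{align}\label{eq:J}
J = \lim_{W\to\infty}\left[\int_{-W}^W\!de\,j(e)-\ln W\right]-\gE+O(\sqrt z).
\end{align}

We next use $2\Im[\tau]\Im[\tau']=\Re[\tau\tau'^*-\tau\tau']$.
The product of two retarded functions can be integrated along the upper semicircle of radius $W$, where it tends to $-1/e$, and so has no real part in the limit.
In the other product we shift $e\to e-\tilde\omega/2$ and find that $\omega$ and $\Gamma_{\K/2}$ enter only through
\begin{align}
\sigma = \frac{2\Gamma_{\K/2}-i\omega}{T}.
\end{align}
Thus $J=\Re[F(v,\sigma)]+O(\sqrt z)$ with
\begin{align}
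F(v,\sigma) = \lim_{W\to\infty}\left[\frac12\int_{-W}^W\!de\,
\tau_2(e+i\sigma/2)\,\tau_2(e-i\sigma/2)-\ln W\right]-\gE.
\end{align}

This function is analytic for $\Re[\sigma]>0$, and it suffices to evaluate it for real $\sigma$.
The substitution $e=(\sigma^2/y^2-y^2)/4$ gives $\sqrt{-e\mp i\sigma/2}=y/2\mp i\sigma/2y$, with $y$ running from $\sigma/2\sqrt W$ to $2\sqrt W$ for large $W$.
The integrand becomes
\begin{align}
\frac12|\tau_2|^2\,|de| = \frac{\sigma^2+y^4}{\sigma^2+y^2(y-2v)^2}\frac{dy}{y}
= \left[\frac1y+\frac{4vy(y-v)}{\sigma^2+y^2(y-2v)^2}\right]dy.
\end{align}
The first term yields $\ln(4W/\sigma)$.
Integrating the second by parts, we obtain
\begin{align}
F(v,\sigma) &= \ln\frac4\sigma-\gE
+ \frac{v}{i\sigma}\int_0^\infty\!dy\,\Bigl\{\ln[y(y-2v)+i\sigma]-\ln[y(y-2v)-i\sigma]\Bigr\} \label{eq:F-integral}\\
&= \ln\frac4\sigma-\gE+\frac{iv}{\sigma}\sum_{\eta,\eta'=\pm}\eta\,\rho_{\eta\eta'}\ln\rho_{\eta\eta'},
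\qquad \rho_{\eta\eta'} = -v+\eta'\sqrt{v^2-i\eta\sigma}, \label{eq:F}
\end{align}
where all logarithms take their principal values and $y(y-2v)+i\eta\sigma=(y+\rho_{\eta+})(y+\rho_{\eta-})$ is used in the last step.
Adding Eq.~(\ref{eq:Q}), we arrive at the spectral function in the resonance window,
\begin{align}\label{eq:main}
\lambda_T^3\zeta(\omega) = \frac{2\sqrt2}{9\pi}z^2v^2
\left[\Re\left\<F\!\left(v,\frac{16z}{\pi}r(\xi)-\frac{i\omega}{T}\right)\right\>_{\!2}
+ \frac{3\pi}{16}Q(\omega) + O(\sqrt z)\right].
\end{align}

In the unitarity limit, the first term in the square brackets reduces to
\begin{align}
\left\<\ln\frac{4T}{\sqrt{\omega^2+4\Gamma_{\K/2}^2}}\right\>_{\!2}-\gE.
\end{align}
For $\omega\gg zT$, where $Q(\omega)\to0$, this reproduces the second line of Eq.~(\ref{eq:known}).
For $\omega\to0$ it now stays finite, and the limits of $\omega\to0$ and $a\to\infty$ commute.

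In the static limit, $\sigma$ is real and the last term of Eq.~(\ref{eq:F-integral}) equals $\Psi(2v/\sqrt\sigma)$ with
\begin{align}
\Psi(x) = x\int_0^\infty\!ds\,\arccot[s(s-x)], \qquad 0<\arccot<\pi.
\end{align}
We thus obtain Eq.~(\ref{eq:summary}) with
\begin{align}
c_0 &= \ln\frac\pi4-\gE-\<\ln r\>_2+\frac{3\pi}{16}Q(0), \label{eq:c0}\\
\Phi(X) &= \left\<\Psi\!\left(\frac{\sqrt\pi\,X}{2\sqrt{r(\xi)}}\right)\right\>_{\!2}. \label{eq:Phi}
\end{align}
Appendix~\ref{app:constants} shows that $-0.01<c_0<0.03$.
In terms of the density $\mathcal N=k_F^3/3\pi^2$ and $T_F=k_F^2/2m$, the result in the unitarity limit reads
\begin{align}
\lim_{a\to\infty}(k_Fa)^2\frac\zeta{\mathcal N}
= \frac{8\sqrt2}{27\pi^{3/2}}\left(\frac{T_F}{T}\right)^{5/2}
\left[\frac32\ln\frac{T}{T_F}+\ln\frac{3\sqrt\pi}{4}+c_0+O(\sqrt z)\right].
\end{align}

The properties of $\Phi$ follow from those of $\Psi$.
For $x>0$, both $x$ and the integral multiplying it are positive and increasing.
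For $x<0$, the substitution $u=|x|s$ gives
\begin{align}\label{eq:negative}
\Psi(x) = -\int_0^\infty\!du\,\arccot\!\left(u+\frac{u^2}{x^2}\right),
\end{align}
which is also increasing in $x$.
Hence $\Phi$ is strictly increasing, and $a^2\zeta$ has no peak in the window.
Furthermore, the $n$th derivative of $\arccot t$ is bounded by a constant times $(1+t^2)^{-(n+1)/2}$ for $n\geq1$.
We can thus differentiate $\Psi$ under the integral, and every derivative grows at most as a power of $|x|$.
Because $1/r(\xi)$ grows only linearly, the Gaussian average in Eq.~(\ref{eq:Phi}) is infinitely differentiable as well.%
\footnote{At each fixed pair momentum the dependence on $v$ is analytic.
We do not claim that the Taylor series of the average converges, because the collision rate vanishes at infinite momentum.}
In particular, $\Psi(x)=\pi x/\sqrt2+O(x^2)$ leads to the finite slope $\Phi'(0)=(\pi/2)^{3/2}\<r^{-1/2}\>_2$.

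Finally, we examine the two edges of the window.
For $x\to-\infty$, we split Eq.~(\ref{eq:negative}) at $u=U$ with $1\ll U\ll x^2$.
The two parts give $1+\ln U$ and $\ln(x^2/U)$, so that $\Psi\to-\ln x^2-1$.
The collision rate then drops out of $F$, and the first line of Eq.~(\ref{eq:known}) is recovered.
For $x\to+\infty$, the integrand of $\Psi$ approaches $\pi$ for $0<s<x$, so that $\Psi\simeq\pi x^2$ and
\begin{align}\label{eq:edge}
\Phi(X) \simeq \frac{\pi^2}{4}\<r^{-1}\>_2\,X^2 \qquad (X\to+\infty).
\end{align}
This growth turns $z^2$ into $z$ and signals the formation of well-defined dimers.

\section{Positive scattering length}\label{sec:dimer}
\subsection{Formulation}
We now take $z\to0$ at fixed $v>0$ and $\omega/zT$.
The pair propagator has a pole at $\eps=-\eps_B=-1/ma^2$ with the residue $Z=8\pi/m^2a$.
It acquires the width $\gamma_\K=-2Z\Im[\Delta(-\eps_B,\K)]=O(z)$, where $\Delta$ is the pair self-energy in Eq.~(\ref{eq:Delta}).
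This leads to the pair pinch singularity of Ref.~\cite{Fujii:2023},
\begin{align}\label{eq:pair-pinch}
D^R(\eps+\omega)D^A(\eps) = \frac{2\pi Z^2\,\delta(\eps+\eps_B)}{\gamma_\K-i\omega}+O(z^0).
\end{align}

The width is proportional to the imaginary part of the forward atom--dimer amplitude $Z\T_3$.
The optical theorem therefore divides it into breakup and elastic parts,
\begin{align}\label{eq:width}
\gamma_\K = \gamma_\K^\br+\int_{\K'}w_{\K\K'},
\end{align}
with
\begin{align}
\gamma_\K^\br = 2\int_\q f_\q\,u\,\sigma_\br(u), \qquad
w_{\K\K'} = 2\int_\q f_\q|Z\T_3|^2\,
2\pi\delta\!\left(\frac{\K^2-\K'^2}{4m}+\frac{\q^2-\q'^2}{2m}\right).
\end{align}
Here $\q'=\q+\K-\K'$, $u=|\q/m-\K/2m|$, and $\sigma_\br$ is the cross section for a dimer and an atom to go into three atoms.

Only the vertex corrections that contain Eq.~(\ref{eq:pair-pinch}) can compete with the bare vertex at the pole.
They are generated by varying the pair propagators inside $\Delta$.
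The three-body equation~(\ref{eq:STM}) gives $\delta\T_3=\T_3\,\delta D\,\T_3$, and the $RA$ component of this variation is the rung in Eq.~(\ref{eq:rung}).
With $\tau_\K=\Lambda^{RA}/(\gamma_\K-i\omega)$ at the pole, we obtain
\begin{align}\label{eq:dimer-vertex}
(\gamma_\K-i\omega)\tau_\K = 1+\int_{\K'}w_{\K\K'}\tau_{\K'}+O(z).
\end{align}
The coupling to fermions is contained in the last term.
Indeed, dimers add a source of $O(z^2\tau)=O(z)$ to Eq.~(\ref{eq:ladder-b}), so that $\varphi$ remains $O(1)$, and $\varphi$ acts back on a dimer only through a three-body collision of $O(z)$.
The vertices from the subtraction of conserved quantities are also $O(z)$.

Combining Eqs.~(\ref{eq:width}) and (\ref{eq:dimer-vertex}), we find at the leading order
\begin{align}
(\gamma^\br+\LL_d-i\omega)\tau = 1, \qquad
(\LL_d\tau)_\K = \int_{\K'}w_{\K\K'}(\tau_\K-\tau_{\K'}),
\end{align}
so that $\tau_\K$ at $\omega=0$ is the mean lifetime of a dimer with the initial momentum $\K$.
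The substitution of Eq.~(\ref{eq:pair-pinch}) into Eq.~(\ref{eq:exact}) then gives
\begin{align}\label{eq:dimer}
\zeta(\omega) = \beta\left(\frac{2\eps_B}{3}\right)^2\mathcal N_d\Re\<\tau\>_2+O(z^2), \qquad
\mathcal N_d = \frac{2\sqrt2\,z^2e^{v^2}}{\lambda_T^3},
\end{align}
where $\mathcal N_d$ is the dimer density.
This has the form familiar from the theory of slow chemical relaxation~\cite{Landau:1987}.
Without collisions, $\Re\<\tau\>_2\to\pi\delta(\omega)$ and it reduces to the bound--bound term of Ref.~\cite{Nishida:2019}.

\subsection{Evaluation}
By detailed balance, $\LL_d$ is symmetric and nonnegative with respect to $\<\cdots\>_2$, and it annihilates constants.
At $\omega=0$ we thus have
\begin{align}
\<\tau\>_2 = \sup_\phi\left[2\<\phi\>_2-\<\phi\,(\gamma^\br+\LL_d)\phi\>_2\right].
\end{align}
A constant trial function gives a lower bound, and dropping $\LL_d$ gives an upper bound:
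\begin{align}\label{eq:bounds}
\frac1{\<\gamma^\br\>_2} \leq \frac{9\,\lambda_T^3\zeta}{8\sqrt2\,z^2v^4e^{v^2}T}
\leq \left\<\frac1{\gamma^\br}\right\>_{\!2},
\end{align}
up to relative corrections of $O(z)$.
The rate $\gamma^\br_\K$ is proportional to $z$ and is positive for all $\K$, because the thermal distribution extends above the breakup threshold.
Keeping only a finite range of $u$ in its definition shows that it decays no faster than $e^{-\beta\K^2/8m-O(K)}$, whereas the weight is $e^{-\beta\K^2/4m}$.
Both bounds are therefore finite nonzero multiples of $1/z$.
We conclude that vertex corrections do not cancel the first-order term, and that $\zeta$ is of order $z$ for every fixed $a>0$.

The coefficient becomes explicit for weak binding.
As shown in Appendix~\ref{app:three-body}, $\gamma_\K\to2\Gamma_{\K/2}$ for $v\to0^+$, while the elastic rate is smaller by a factor of $O(v^2\ln v)$.
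Hence $\tau_\K\to1/(2\Gamma_{\K/2})$ and
\begin{align}\label{eq:weak}
\lambda_T^3\zeta \simeq \frac{\sqrt2\,\pi}{18}\<r^{-1}\>_2\,zv^4 \qquad (\sqrt z\ll v\ll1),
\end{align}
where the coefficient lies between $0.302$ and $0.312$ according to Eq.~(\ref{eq:r-bounds}).
This agrees with Eq.~(\ref{eq:summary}) in the limit~(\ref{eq:edge}).
The resonance window thus joins the result of Ref.~\cite{Fujii:2023} for $a<0$ to Eq.~(\ref{eq:dimer}) for $a>0$, and the three together determine the leading high-temperature bulk viscosity at any scattering length.

\appendix
\section{Three-body amplitude near the pair threshold}\label{app:three-body}
The pair self-energy is defined by $1/D^R=1/\T_2-\Delta$, and its term of first order in fugacity is~\cite{Nishida:2019,Fujii:2023}
\begin{align}\label{eq:Delta}
\Delta(\eps,\K) = 2\int_\q f_\q\,\T_3(E;\k,\k), \qquad
\k = \frac{2\q-\K}{3}, \qquad E = \eps+\frac{3k^2}{4m}.
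\end{align}
The three-body $T$-matrix, including its Born term, solves
\begin{align}\label{eq:STM}
\T_3(E;\k,\k') = B(\k,\k')+\int_{\k''}B(\k,\k'')\,\T_2(E-\tfrac{3k''^2}{4m})\,\T_3(E;\k'',\k'),
\end{align}
where
\begin{align}
B(\k,\k'') = \frac{m}{\kappa^2+(\k''+\k/2)^2}, \qquad \kappa = \sqrt{3k^2/4-mE-i0^+}.
\end{align}
We define $\kappa'$ from $\k'$ in the same way and take $\kappa,\kappa'=O(\delta)$ with $k$ hard.

The Born term is then bounded, because $|\k'+\k/2|\geq k/2+O(\delta^2)$.
In the second iteration, the two exchange propagators are singular at $\k''=-\k/2$ and $-\k'/2$, which approach each other in the forward direction.
The standard integral
\begin{align}
\int_{\bm l}\frac1{(\bm l^2+\kappa^2)[(\bm l+\bm P)^2+\kappa'^2]}
= \frac1{4\pi P}\arctan\frac{P}{\kappa+\kappa'}
\end{align}
gives the singular part
\begin{align}\label{eq:impulse}
\T_3(E;\k,\k') \simeq \frac{m^2\,\T_2(9k^2/16m)}{2\pi|\k-\k'|}
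\arctan\frac{|\k-\k'|}{2(\kappa+\kappa')}.
\end{align}
In the third iteration, the two loop momenta lie near $-\k/2$ with the offsets $\bm l$ and $\bm l'$.
The middle propagator has the denominator $-\frac32\k\cdot(\bm l+\bm l')+O(\delta^2)$ and is the flight discussed in Sec.~\ref{sec:counting}.
This region scales as $\delta^6\delta^{-4}\delta^{-1}=\delta$.
Each further return to the pair threshold adds a loop near $-\k/2$ ($\delta^3$), a loop near the threshold ($\delta^4$), two exchange propagators ($\delta^{-4}$), and one $\T_2$ ($\delta^{-1}$), which costs $\delta^2$.
The remainder of $\T_3$ is thus $O(1)$.

In the forward direction, Eq.~(\ref{eq:impulse}) equals $m^2\T_2/8\pi\kappa$.
Because $9k^2/16m=(\q-\K/2)^2/4m$, Eq.~(\ref{eq:Delta}) becomes
\begin{align}\label{eq:Delta-soft}
\Delta(\eps,\K) = \frac{m^2\Sigma_{\K/2}}{4\pi\kappa}+O(z).
\end{align}
The first term is precisely the first-order expansion of $\sqrt{\kappa^2+2m\Sigma_{\K/2}}$ in Eq.~(\ref{eq:soft}), and the second is the hard pair self-energy in Eq.~(\ref{eq:orders}).
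At the dimer pole, $\kappa=1/a$, we obtain $\gamma_\K=2\Gamma_{\K/2}[1+O(v)]$.

The rung connecting two pairs contributes
\begin{align}\label{eq:rung}
\delta\Lambda^{RA}(\eps,\K) = 2\int_\q f_\q\int_{\k'}|\T_3(E;\k,\k')|^2\,
[D^RD^A\Lambda^{RA}](\eps',\K'), \qquad \eps'=E-\frac{3k'^2}{4m},
\end{align}
where $\K'=2(\K+\q)/3-\k'$ and $d\k'=(2mk'/3)\,d\eps'd\Omega'$.
According to Eq.~(\ref{eq:impulse}), the angular integral of $|\T_3|^2$ grows only as $\ln(1/\delta)$ when both pairs are soft.
In the resonance window, the integral over soft $\eps'$ gives one more logarithm, so that this rung is $O(z\ln^2z)$.
For weakly bound dimers, the same angular integral multiplied by $Z^2\propto v^2$ gives $\int_{\K'}w_{\K\K'}=O(zv^2\ln v)$.

\section{Bounds on the constants}\label{app:constants}
We first derive Eq.~(\ref{eq:Q-bounds}) by the generating-function method for Sonine polynomials~\cite{Chapman:1970}.
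Let
\begin{align}
S_s(\xi) = \sum_{n=0}^\infty s^nL_n^{1/2}(\xi^2) = (1-s)^{-3/2}e^{-\alpha\xi^2},
\qquad \alpha = \frac{s}{1-s},
\end{align}
and parametrize two colliding fermions by $\bm\xi_{1,2}=(\bm U\pm\bm u)/\sqrt2$.
Multiplication by $S_s$ rescales the temperature of the first fermion by $1-s$, so that $\<S_s(\xi_1)u^{-2}\>=2/(1-s/2)$.
The average of $u^{-2}$ over $\bm\xi_2$ is $4F_D(\xi_1)/\xi_1$.
Therefore, $\<hL_n^{1/2}\>_1=2^{2-n}$ for $n\geq2$, while it vanishes for $n=0,1$.

At unitarity, collisions randomize the direction of $\bm u$ at the rate $\sqrt\pi\,\bar\Gamma/2u$.
Moreover,
\begin{align}
S_s(\xi_1)+S_s(\xi_2) = 2(1-s)^{-3/2}e^{-\alpha(U^2+u^2)/2}\cosh(\alpha\,\bm U\cdot\bm u).
\end{align}
With $\alpha'=t/(1-t)$, $\alpha_\pm=\alpha\pm\alpha'$, $b=1+\alpha_+/2$, and $\shc y=\sinh(y)/y$, the angular averages lead to
\begin{align}
\<S_s\LL S_t\>_1 = \frac{\sqrt\pi\,\bar\Gamma}{[(1-s)(1-t)]^{3/2}}
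\left\<\frac{e^{-(b-1)(U^2+u^2)}}{u}
\left[\frac{\shc(\alpha_+Uu)+\shc(\alpha_-Uu)}{2}-\shc(\alpha Uu)\shc(\alpha'Uu)\right]\right\>.
\end{align}
We expand in $Uu$ and use
\begin{align}
\left\<u^{-1}e^{-(b-1)(U^2+u^2)}(Uu)^{2n}\right\> = \frac2{\sqrt\pi}\frac{(2n+1)!}{b^{5/2}(2b)^{2n}}.
\end{align}
The first term in the square brackets yields two geometric series and the second a logarithm.
Because $4b^2-\alpha_-^2=4/[(1-s)(1-t)]$ and $4b^2-\alpha_+^2=(1-st)(4b^2-\alpha_-^2)$, they combine into
\begin{align}
\<S_s\LL S_t\>_1 = \frac{\bar\Gamma}{\sqrt{1-(s+t)/2}}
\left[1+\frac1{1-st}+\frac{2\ln(1-st)}{st}\right]
= \frac{\bar\Gamma}{\sqrt{1-(s+t)/2}}\sum_{n=2}^\infty\frac{n-1}{n+1}(st)^n.
\end{align}
Hence $\<L_{i+2}^{1/2}\LL L_{j+2}^{1/2}\>_1=(\bar\Gamma/3)M_{ij}$ with
\begin{align}
M_{ij} = \sum_{k=0}^{\min(i,j)}\lambda_kA_{i-k,j-k}, \qquad
\lambda_k = \frac{3(k+1)}{k+3}, \qquad
A_{ij} = \frac{(1/2)_{i+j}}{2^{i+j}\,i!\,j!},
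\end{align}
and the variational principle reads
\begin{align}
Q(0) = \sup_\phi\frac{\left(\sum_i2^{-i}\phi_i\right)^2}{\sum_{i,j}\phi_iM_{ij}\phi_j}.
\end{align}
Keeping one, two, and three components gives the lower bounds $1$, $27/26$, and $141461/135768$, which agree with Ref.~\cite{Dusling:2013}.

For the upper bound, we note that $A_{ij}$ is the average of $(x/2)^{i+j}/(i!\,j!)$ over $x>0$ with the weight $e^{-x}/\sqrt{\pi x}$.
With $a_i=A_{i0}$, the matrix $A_{ij}-a_ia_j$ is thus a covariance matrix and is nonnegative.
It follows that $\sum_{i,j}\phi_iM_{ij}\phi_j\geq\sum_k\lambda_k\psi_k^2$, where $\psi_k=\sum_{i\geq k}a_{i-k}\phi_i$.
On the other hand, $\sum_ia_is^i=(1-s/2)^{-1/2}$ implies $\sum_i2^{-i}\phi_i=\sum_ka_k\psi_k$.
The Cauchy--Schwarz inequality then gives
\begin{align}
Q(0) \leq \sum_{k=0}^\infty\frac{a_k^2}{\lambda_k}
< 1+\frac1{24}+\frac5{1024}+\frac23\left(\frac5{128}\right)^2 < 1.0476,
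\end{align}
where $a_{k+1}<a_k/2$ and $\lambda_k\geq2$ are used for $k\geq3$.

We next bound the averages involving $r(\xi)$.
Equation~(\ref{eq:Gamma}) gives $\<r\>_2=\int_0^1dt\,(1+t^2/2)^{-3/2}=\sqrt{2/3}$.
We also have $1/r\leq P(y)\equiv1+y/3+y^2/90$ with $y=\xi^2$.
Indeed, $\xi/P\leq\int_0^\xi dt\,e^{-t^2}$ follows by comparing the derivatives, for which we need $e^y(1-y/3-y^2/30)\leq P^2$.
The two sides agree through $y^2$, and all higher Taylor coefficients are negative on the left and nonnegative on the right.
With $\<y\>_2=3/4$, $\<y^2\>_2=15/16$, and Jensen's inequality, we find
\begin{align}\label{eq:r-bounds}
\sqrt{\frac32} \leq \exp(-\<\ln r\>_2) \leq \<r^{-1}\>_2 \leq \frac{121}{96}.
\end{align}
The substitution of Eqs.~(\ref{eq:Q-bounds}) and (\ref{eq:r-bounds}) into Eq.~(\ref{eq:c0}) yields $-0.01<c_0<0.03$.

\end{document}
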